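\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\con}{\mathfrak c}
\newcommand{\baire}{\omega^\omega}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cF}{\mathcal F}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Suslin's Hypothesis and Borel compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact spaces whose finite-dimensional projections depend on the coordinates in a Borel way, such as Stone spaces of Borel Boolean algebras. We prove that the ultimate form of Suslin's Hypothesis, which Todor\v{c}evi\'{c} refuted in general, is true for these spaces: if such a space is ccc and does not map onto $[0,1]^{\con}$, then it is separable, and is even a Rosenthal compactum. The problems of Efimov and of Moore and Mr\'owka also have positive answers in this class, and so does the separable quotient problem for Banach spaces with a Borel presentation. None of this needs additional axioms. Finally, after the L\'evy collapse of a weakly compact cardinal, the ultimate form of Suslin's Hypothesis holds for all Boolean algebras in $L(\R)$.
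\end{abstract}

\maketitle

\section{Introduction}

Separable spaces are ccc, and Suslin's problem asks for the converse among ordered spaces. Its later versions replace the order by other conditions which keep a compact space small. A very weak condition of this kind is that the space has no continuous map onto $[0,1]^{\omega_1}$. Todor\v{c}evi\'{c} \cite{To00} called the resulting statement the ultimate form of Suslin's Hypothesis, and refuted it in $\mathsf{ZFC}$. His space is built from an unbounded well-ordered chain of slaloms.

Borodulin-Nadzieja and Inamdar \cite{BI} applied this construction to other families of slaloms. From a suitable chain they obtained, under $\mathrm{add}(\mathcal N)=\mathrm{non}(\mathcal M)$, a counterexample supporting a measure (see also \cite{BP}). From the Borel family of all summable slaloms they obtained in $\mathsf{ZFC}$ a non-separable space supporting a measure, but this one maps onto $[0,1]^\con$. They suggested that some other family might have the virtues of both (see \cite[Problem 5.5]{BI} and the discussion following it).

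We show that no analytic family does, for a reason which has nothing to do with slaloms or with measures. Call a compact set $K\subseteq[-1,1]^X$, where $X$ is Polish, \emph{Borel presented} if its projection onto coordinates $x_1,\dots,x_n$ is a Borel function of $(x_1,\dots,x_n)$. Among such spaces are $[0,1]^\con$, $\beta\omega$, $\beta\omega\setminus\omega$, the Stone space of the measure algebra, and the dual balls of $\ell_\infty/c_0$ and of the Calkin algebra. Our main result (Theorem \ref{suslin}) is that \emph{a Borel presented ccc compactum either maps onto $[0,1]^\con$ or is a separable Rosenthal compactum}. So the ultimate form of Suslin's Hypothesis holds for these spaces. The result also characterizes separable Rosenthal compacta, since they are all Borel presented. We do not decide the problem from \cite{BI} for arbitrary spaces.

Two earlier theorems are closest to this one. There is no Borel Suslin line, a fact going back to Friedman and Shelah (see \cite{HMS}), and every ccc Rosenthal compactum is separable (Todor\v{c}evi\'{c} \cite{To99}). The first, which is a special case of our result, relies on a linear order. The second, like the whole theory of Rosenthal \cite{Ro} and of Bourgain, Fremlin and Talagrand \cite{BFT}, starts from \emph{points} which are Borel functions. A Borel presented space need not have a single such point, as $\beta\omega\setminus\omega$ shows. We prove that Borel points are dense as soon as the space does not map onto $[0,1]^\con$, whether or not it is ccc (Theorem \ref{points}).

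This settles the Borel cases of several other classical questions. Efimov asked whether every infinite compact space contains $\beta\omega$ or a non-trivial convergent sequence, and Moore and Mr\'owka asked whether countably tight compact spaces are sequential. Under $\diamondsuit$ both answers are negative \cite{Fe}. For Borel presented spaces both are positive (Theorem \ref{efimov}). Likewise, every infinite-dimensional Banach space with a Borel presentation has a separable infinite-dimensional quotient and, unless it is separable, a biorthogonal system of size $\con$ (Theorem \ref{banach}). For analytic subspaces of $\ell_\infty$ these two facts are due to Argyros, Dodos and Kanellopoulos \cite{ADK} and to Godefroy and Talagrand \cite{GT}, respectively. The unrestricted separable quotient problem was recently announced to be independent of $\mathsf{ZFC}$, relative to a measurable cardinal \cite{OA}.

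Finally, we go beyond Borel sets. Relative to a weakly compact cardinal, it is consistent that no Boolean algebra in $L(\R)$ violates the ultimate form of Suslin's Hypothesis (Theorem \ref{levy}).

Our main tool is an alternative for Borel relations, stated in terms of Baire category (Proposition \ref{alt}). We derive it by forcing, using Stern's idea \cite{St} of counting the Borel sets of a fixed rank which can be described in generic extensions; see also \cite{Hj}. Its applications to Borel presented spaces use no further forcing.

\section{Notation and basic facts}

Compact spaces are Hausdorff and nonempty, and Banach spaces are real. We write $\forall^* z\in Z$ for ``for comeager many $z\in Z$''. Recall that this quantifier preserves Borel sets \cite[16.1]{Ke}, and that countably many Borel sets can be made open in a finer Polish topology with the same Borel sets \cite[\S13]{Ke}. We often combine the Kuratowski--Ulam theorem with Mycielski's theorem \cite[19.1]{Ke}: if $Z$ is a nonempty perfect Polish space and $M_k\subseteq Z^k$ is comeager for each $k\geq1$, then there is a Cantor set $P\subseteq Z$ such that every $k$-tuple of distinct points of $P$ lies in $M_k$.

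A compact space is \emph{small} if it has no continuous map onto $[0,1]^\con$. A family of pairs of disjoint sets $(A_z,B_z)_{z\in P}$ is \emph{independent} if $\bigcap_{z\in I}A_z\cap\bigcap_{z\in J}B_z\neq\emptyset$ for all disjoint finite $I,J\subseteq P$. A compact space with an independent family of $\con$ pairs of closed sets is not small. Indeed, $\bigcap_z(A_z\cup B_z)$ then maps onto $2^\con$, hence onto $[0,1]^\con$, and Tietze's theorem applies. A compact space which is not small contains $\beta\omega$ and has uncountable tightness.

A \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of functions of the first Baire class on a Polish space. Such spaces are sequentially compact \cite{Ro} and Fr\'echet \cite{BFT}; in particular, they are small.

A \emph{box} in $\R^n$ is a product of open intervals with rational or infinite endpoints. For $K\subseteq[-1,1]^X$, $\bar x\in X^n$ and $S\subseteq\R^n$ put
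\[ K(\bar x,S)=\{p\in K\colon p(\bar x)\in S\},\qquad K[\bar x]=\{p(\bar x)\colon p\in K\}, \]
where $p(\bar x)=(p(x_1),\dots,p(x_n))$. The sets $K(\bar x,U)$ with $U$ a box are the \emph{basic open} sets. We abbreviate $\{p\in K\colon p(x)<r\}$ to $[x<r]$, and similarly for other inequalities.

\begin{defi}
Let $X$ be a nonempty Polish space. A compact set $K\subseteq[-1,1]^X$ is \emph{Borel presented} if $\{\bar x\in X^n\colon K(\bar x,U)\neq\emptyset\}$ is Borel for every $n$ and every box $U\subseteq\R^n$. We use the same term for spaces homeomorphic to such sets. A \emph{Borel point} of $K$ is a point which is a Borel function on $X$.
\end{defi}

Every separable Rosenthal compactum is Borel presented: we may assume that its members take values in $[-1,1]$, and then $K(\bar x,U)\neq\emptyset$ can be tested on a countable dense set.

Call a Boolean algebra \emph{Borel} if it has generators $(a_x)_{x\in X}$, indexed by a Polish space with repetitions allowed, such that all the relations
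\[ a_{x_1}\cap\dots\cap a_{x_k}\subseteq a_{y_1}\cup\dots\cup a_{y_l} \]
are Borel. Its Stone space, seen as a subset of $\{0,1\}^X$, is Borel presented. This covers interval algebras of Borel linear orders and the measure algebra. It also covers every subalgebra of $\mathcal P(\omega)/\mathcal I$, for a Borel ideal $\mathcal I$, which is generated by an analytic family, because such a family can be indexed continuously by $\baire$.

Given a Borel presented $K$, let $\fA(K)$ be the algebra of subsets of $K$ generated by the basic open sets. Its members are the sets $K(\bar x,S)$, where $S$ belongs to the countable algebra generated by the boxes of $\R^n$. The pairs $y=(\bar x,S)$ form a Polish space of \emph{codes}, and we write $A_y=K(\bar x,S)$.

\begin{fact}\label{codes}
Boolean operations of $\fA(K)$ are given by continuous operations on codes, and the relations $A_y\neq\emptyset$ and $A_y\subseteq A_{y'}$ are Borel.
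\end{fact}

\begin{proof}
For the first assertion, concatenate the tuples of coordinates. Each $S$ is $\sigma$-compact. The set $K[\bar x]$ meets a compact $Q$ if and only if it meets the open $1/m$-neighbourhood of $Q$ for every $m$, and these neighbourhoods are countable unions of boxes. So nonemptiness is Borel, and hence so is inclusion.
\end{proof}

A subfamily of $\fA(K)$ is \emph{Borel} if the set of all codes of its members is Borel. An indexed family $(D_z)_{z\in Z}$ is \emph{Borel} if it is given by a Borel map from $Z$ to the codes.

We refer to \cite{Ke} for descriptive set theory and to \cite{Je} for forcing.

\section{Generic covers}

A space which is not covered by countably many sections of a Borel relation may still be covered by countably many `generic' sections. If even this fails, then all sections can be made meager at once.

\begin{prop}\label{alt}
Let $Y$ and $T$ be nonempty analytic subsets of Polish spaces and let $R\subseteq Y\times T$ be relatively Borel. Then one of the following holds.
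\begin{enumerate}
\item[(a)] There are continuous maps $h_n\colon\baire\to Y$, $n\in\omega$, such that
\[ \forall t\in T\ \exists n\ \forall^* z\ \ R(h_n(z),t). \]
\item[(b)] There is a continuous map $f\colon\baire\to T$ such that
\[ \forall y\in Y\ \forall^* z\ \ \neg R(y,f(z)). \]
\end{enumerate}
\end{prop}

\begin{proof}
Pulling $R$ back by continuous surjections, we may assume that $Y=T=\baire$. Then (a) and (b) are $\Sigma^1_2$ statements about a Borel code for $R$. By Shoenfield's theorem they are absolute between the universe $\bV$ and its generic extensions. Assume that (a) fails. It suffices to obtain (b) in some generic extension.

A \emph{tag} is a triple $\tau=(\lambda,s,\dot y)\in\bV$, where $\lambda$ is an infinite cardinal, $s$ is a condition of the collapsing poset $\lambda^{<\omega}$, and $\dot y$ is a $\lambda^{<\omega}$-name for an element of $\baire$. For $s'\supseteq s$ let $\tau|s'=(\lambda,s',\dot y)$. If $S\subseteq\baire\times\baire$ is a Borel set coded in $\bV$ and $\bW$ is a generic extension of $\bV$, let
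\[ S[\tau]^\bW=\{t\in\baire\cap\bW\colon s\text{ forces over }\bW\text{ that }(\dot y,\check t)\in S\}. \]

\begin{claim}
There is a set $\Theta$ of tags with the following property. For every tag $\tau$ there is $\tau'\in\Theta$ such that $R[\tau]^\bW=R[\tau']^\bW$ for all $\bW$.
\end{claim}

Fix a construction of $R$ from clopen rectangles by complements and countable intersections. For each $S$ in this construction define in $\bV$ an invariant $I_S(\tau)$ as follows.
\begin{itemize}
\item If $S=U\times U'$ is a clopen rectangle, let $I_S(\tau)$ be $1$ if $s\Vdash\dot y\in U$ and $0$ otherwise. Then $S[\tau]^\bW$ is $U'$ or $\emptyset$, respectively.
\item If $S$ is the complement of $S'$, let $I_S(\tau)=\{I_{S'}(\tau|s')\colon s'\supseteq s\}$. Then $S[\tau]^\bW$ is the complement of $\bigcup_{s'\supseteq s}S'[\tau|s']^\bW$.
\item If $S=\bigcap_nS_n$, let $I_S(\tau)=(I_{S_n}(\tau))_{n\in\omega}$. Then $S[\tau]^\bW=\bigcap_nS_n[\tau]^\bW$.
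\end{itemize}
By induction on $S$, tags with the same value of $I_S$ give the same set $S[\tau]^\bW$. Also by induction, all values of $I_S$ lie in one set, obtained from $\{0,1\}$ by power sets and countable products. So we can form $\Theta$ by choosing one tag for each value of $I_R$. This proves the claim.

Let $\kappa\geq|\Theta|$ be a cardinal at least as large as every $\lambda$ occurring in $\Theta$, and let $H$ be $\kappa^{<\omega}$-generic over $\bV$. Work in $\bV[H]$, where $\Theta$ is countable. For $\tau=(\lambda,s,\dot y)\in\Theta$ the poset $\lambda^{<\omega}$ is now Cohen forcing. The name $\dot y$ defines a continuous function $h_\tau$ on a dense $G_\delta$ subset $Z_\tau$ of $\{g\in\lambda^\omega\colon s\subseteq g\}$, and
\[ R[\tau]^{\bV[H]}=\{t\colon\forall^*g\in Z_\tau\ R(h_\tau(g),t)\}. \]
Each $Z_\tau$ is homeomorphic to $\baire$. Since (a) fails in $\bV[H]$, some real lies outside all these sets. By the claim it lies outside $R[\tau]^{\bV[H]}$ for \emph{every} tag $\tau$. Let $\dot t\in\bV$ be a $\kappa^{<\omega}$-name forced to have this property.

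Now let $G$ be $\kappa^{<\omega}$-generic over $\bV$. In $\bV[G]$ the name $\dot t$ defines a continuous function $f$ on a dense $G_\delta$ subset of $\kappa^\omega$, again a copy of $\baire$. We check that $f$ witnesses (b) in $\bV[G]$. Otherwise there is $y=\dot y^G$ for which $\{g\colon R(y,f(g))\}$ is not meager. Then $R(y,\dot t^H)$ holds for some $H$ which is $\kappa^{<\omega}$-generic over $\bV[G]$. By the product lemma $G$ is generic over $\bV[H]$, so some $s\in G$ forces this over $\bV[H]$. Thus $\dot t^H\in R[(\kappa,s,\dot y)]^{\bV[H]}$, contrary to the choice of $\dot t$.
\end{proof}

\section{Small Borel presented spaces}

In this section $K\subseteq[-1,1]^X$ is a Borel presented compact set. A \emph{Borel filter} is a proper filter of $\fA(K)$ which is Borel. Every Borel point $p$ gives the Borel filter $\{A\colon p\in A\}$. More generally, every Borel family $(D_z)_{z\in Z}$ of nonempty sets, indexed by a nonempty Polish space, gives the Borel filter
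\[ \{A\in\fA(K)\colon\forall^*z\in Z\ D_z\subseteq A\}, \]
which we call the \emph{filter of the family}. For a collection $\mathbb F$ of filters, let $L(\mathbb F)$ be the set of those $p\in K$ all of whose basic open neighbourhoods belong to $\bigcup\mathbb F$. This set is closed.

The first lemma is Rosenthal's argument from \cite{Ro}, with filters in place of functions.

\begin{lem}\label{baire1}
Suppose that $K$ is small and $\mathbb F$ is a countable collection of Borel filters. Then $X$ has a finer Polish topology, with the same Borel sets, in which every $p\in L(\mathbb F)$ is of the first Baire class. In particular, such a topology exists for the closure of any countable set of Borel points.
\end{lem}

\begin{proof}
Refine the topology so that the Borel sets $\{x\colon[x<q]\in\cF\}$ and $\{x\colon[x>q]\in\cF\}$ are open for all $\cF\in\mathbb F$ and rational $q$. Suppose that $p\in L(\mathbb F)$ is not of the first Baire class. By Baire's criterion there are a nonempty closed $Z\subseteq X$ and rationals $r<s$ such that both $\{x\in Z\colon p(x)<r\}$ and $\{x\in Z\colon p(x)>s\}$ are dense in $Z$. In particular $Z$ is perfect.

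Let $V_1,\dots,V_k$ be nonempty open subsets of $Z$ and let $I\subseteq\{1,\dots,k\}$. Choose $x_i\in V_i$ so that
\begin{equation}\label{pattern}
\bigcap_{i\in I}[x_i<r]\cap\bigcap_{i\notin I}[x_i>s]
\end{equation}
contains $p$. This set belongs to some $\cF\in\mathbb F$. By the choice of the topology it stays in $\cF$, and so stays nonempty, when each $x_i$ varies in a suitable nonempty open $V_i'\subseteq V_i$. Repeating this for all $I$, we can shrink the $V_i$ so that \eqref{pattern} is nonempty for every $I$ and all $x_i\in V_i$.

Build a Cantor scheme in $Z$, shrinking each level in this way. For the resulting Cantor set $P$ the pairs $([x\leq r],[x\geq s])_{x\in P}$ are independent, so $K$ is not small.
\end{proof}

A version of the next lemma for Borel posets appears in \cite[Theorem 3.1]{DC}. We prove the form that we need.

\begin{lem}\label{centered}
Suppose that $K$ has no family of $\con$ pairwise disjoint nonempty open sets. If $(O_z)_{z\in P}$ is a Borel family of nonempty basic open sets indexed by a Cantor set, then $\{O_z\colon z\in P'\}$ is centered for some Cantor set $P'\subseteq P$.
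\end{lem}

\begin{proof}
Let $H_k=\{\bar z\in P^k\colon O_{z_1}\cap\dots\cap O_{z_k}\neq\emptyset\}$. Call a tuple $(V_1,\dots,V_k)$ of nonempty open subsets of $P$ \emph{good} if $H_k$ is comeager in $V=V_1\times\dots\times V_k$. The one-term tuple $(P)$ is good, and goodness survives permuting and shrinking the $V_i$.

If the tuple is good, then $H_{2k}$ is not meager in $V\times V$. Otherwise Mycielski's theorem would give $\con$ tuples $\bar z\in V$ for which the sets $\bigcap_iO_{z_i}$ are nonempty and pairwise disjoint. Since $H_{2k}$ has the Baire property, there are $V_i^0,V_i^1\subseteq V_i$ which together form a good tuple of length $2k$.

We can therefore build a Cantor scheme $(V_s)_{s\in2^{<\omega}}$ of clopen sets with vanishing diameters, all of whose levels are good. Once level $m$ is complete, fix dense open subsets $M_{m,0}\supseteq M_{m,1}\supseteq\cdots$ of $\prod_{s\in2^m}V_s$ whose intersection lies in $H_{2^m}$. While constructing level $l$, shrink its sets so that $\prod_{s\in2^m}V_{s'}\subseteq M_{m,l}$ for each $m<l$ and each choice of extensions $s'\in2^l$ of the sequences $s\in 2^m$. These are finitely many requirements.

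Let $P'$ be the resulting Cantor set. Every choice of points $z_s\in P'\cap V_s$, $s\in2^m$, lies in $H_{2^m}$, and every finite subset of $P'$ is contained in such a choice.
\end{proof}

\begin{thm}\label{suslin}
For a compact space $K$ the following are equivalent:
\begin{enumerate}
\item $K$ is Borel presented and small, and has no family of $\con$ pairwise disjoint nonempty open sets;
\item $K$ is a separable Rosenthal compactum.
\end{enumerate}
\end{thm}

\begin{proof}
We have already seen that (2) implies (1). Assume (1). Let $Y$ be the set of codes of nonempty members of $\fA(K)$. Let $T$ be the set of triples $(\bar x,U,W)$ such that $U$ and $W$ are boxes, $\overline U\subseteq W$ and $K(\bar x,U)\neq\emptyset$. Put
\[ R(y,(\bar x,U,W))\iff A_y\subseteq K(\bar x,W). \]
By Fact \ref{codes} the sets $Y$, $T$ and $R$ are Borel, so Proposition \ref{alt} applies.

Suppose that (b) holds. Write $f(z)=(\bar x_z,U_z,W_z)$ and let
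\[ O_z=K(\bar x_z,U_z),\qquad B_z=K\setminus K(\bar x_z,W_z). \]
Then $\overline{O_z}$ and $B_z$ are disjoint closed sets, and each nonempty $D\in\fA(K)$ meets $B_z$ for comeager many $z$. By the theorems of Kuratowski--Ulam and Mycielski there is a Cantor set $P\subseteq\baire$ such that, for distinct $z,z_1,\dots,z_k\in P$, the set $B_z$ meets every nonempty member of the algebra generated by $O_{z_1},B_{z_1},\dots,O_{z_k},B_{z_k}$. By Lemma \ref{centered} we may also assume that $\{O_z\colon z\in P\}$ is centered. If $I,J\subseteq P$ are finite and disjoint, then $\bigcap_{z\in I}O_z$ is nonempty, and it stays nonempty as we intersect it with the sets $B_z$, $z\in J$, one at a time. So $(\overline{O_z},B_z)_{z\in P}$ is independent, which is impossible as $K$ is small.

Hence (a) holds. Let $\cF_n$ be the filter of the family $(A_{h_n(z)})_{z\in\baire}$. If $K(\bar x,W)$ is a nonempty basic open set, then $(\bar x,U,W)\in T$ for some $U$, and so $K(\bar x,W)$ belongs to some $\cF_n$. This means that $K=L(\{\cF_n\colon n\in\omega\})$, and $K$ is a Rosenthal compactum by Lemma \ref{baire1}. Finally, choose $p_n\in\bigcap\{\overline A\colon A\in\cF_n\}$. The closure of each nonempty basic open set contains some $p_n$, so these points are dense in $K$.
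\end{proof}

We now drop the chain condition. The next theorem can be read as a definable counterpart of Shapirovskii's theorem that compact spaces without maps onto large cubes have points of small $\pi$-character.

\begin{thm}\label{points}
If $K$ is Borel presented and small, then its Borel points are dense.
\end{thm}

\begin{proof}
Let $O$ be a nonempty basic open set. It is enough to find a Borel point in $\overline O$. Let $Y$ be the set of codes of nonempty members of $\fA(K)$ contained in $O$. Let $T$ be the set of pairs $(\bar x,m)$, where $\bar x$ is a finite tuple from $X$ and $m\geq1$ is an integer. Let $R(y,(\bar x,m))$ say that $|p(x_i)-p'(x_i)|\leq1/m$ for all $i$ and all $p,p'\in A_y$. This fails exactly when $A_y$ meets both $[x_i<r]$ and $[x_i>s]$ for some $i$ and some rationals with $s-r>1/m$. So $R$ is Borel and Proposition \ref{alt} applies.

Suppose that (b) holds. On some nonempty open $V\subseteq\baire$ we have $f(z)=((x_1(z),\dots,x_k(z)),m)$ with fixed $k$ and $m$. A \emph{type} is a triple $(i,r,s)$, where $i\leq k$ and $r<s$ are consecutive multiples of $1/(3m)$ in $[-1,1]$. Say that $z$ \emph{splits} $D\in\fA(K)$ with this type if $D$ meets both $[x_i(z)<r]$ and $[x_i(z)>s]$. By (b), for every nonempty $D\subseteq O$, comeager many $z\in V$ split $D$ with some type.

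\begin{claim}
There are a type, a nonempty $D_0\subseteq O$ in $\fA(K)$ and a nonempty open $V_0\subseteq V$ such that every nonempty $D\subseteq D_0$ in $\fA(K)$ is split with this type by comeager many $z\in V_0$.
\end{claim}

Otherwise, start from $(O,V)$ and go through the finitely many types. At each step shrink the current pair to a pair $(D',V')$ of nonempty sets such that comeager many $z\in V'$ do not split $D'$ with the current type. This property passes to smaller pairs, so the last pair has it for all types. That contradicts (b) and proves the claim.

Let $(i,r,s)$ be the type from the claim. By the theorems of Kuratowski--Ulam and Mycielski there is a Cantor set $P\subseteq V_0$ with the following property. Each $z\in P$ splits with this type every nonempty intersection of $D_0$ with finitely many sets $[x_i(z')<r]$ or $[x_i(z')>s]$, where $z'\in P\setminus\{z\}$. Then the pairs $([x_i(z)\leq r],[x_i(z)\geq s])_{z\in P}$ are independent, a contradiction.

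Hence (a) holds. Let $\mathbb F$ consist of the filters of the families $(A_{h_n(z)})_{z\in V}$, for $n\in\omega$ and $V$ a nonempty basic clopen subset of $\baire$. All these filters contain $O$, so $L(\mathbb F)\subseteq\overline O$. By Lemma \ref{baire1} it remains to show that $L(\mathbb F)\neq\emptyset$.

If $L(\mathbb F)$ is empty, then $K$ is covered by finitely many basic open sets outside $\bigcup\mathbb F$. We can write them as $K(\bar x,U_1),\dots,K(\bar x,U_l)$ with a common $\bar x$. Choose $m$ so that every subset of the compact set $K[\bar x]$ of diameter at most $1/m$ in the maximum metric lies in some $U_j$. By (a) there is $n$ such that, for comeager many $z$, the set $A_{h_n(z)}$ lies in some $K(\bar x,U_j)$. A single $j$ works for comeager many $z$ in some basic clopen set. Then $K(\bar x,U_j)\in\bigcup\mathbb F$, a contradiction.
\end{proof}

\section{Applications}

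\subsection{Boolean algebras and slaloms}

Todor\v{c}evi\'{c} \cite{To99} proved that every Rosenthal compactum has a dense metrizable subspace. So a separable one has a countable $\pi$-base, and Theorem \ref{suslin} gives the following.

\begin{cor}\label{algebra}
Every Borel Boolean algebra has a countable $\pi$-base, an antichain of size $\con$, or an independent family of size $\con$.
\end{cor}

Interval algebras have no uncountable independent families, so this includes the fact that there is no Borel Suslin line. A space supporting a measure is ccc, so we also get the Borel case of the statement discussed in \cite{BP} and \cite{BI}.

\begin{cor}
Every non-separable Borel presented compactum which supports a measure maps continuously onto $[0,1]^\con$.
\end{cor}

Recall the spaces $K_{\mathcal A}$ from \cite[Section 3]{BI}. There is a countable set $\Omega$, and a continuous map $A\mapsto T_A$ from $\mathcal P(\omega\times\omega)$ to $\mathcal P(\Omega)$. For a family $\mathcal A$ of slaloms, $K_{\mathcal A}$ is the Stone space of the subalgebra of $\mathcal P(\Omega)/\mathrm{Fin}$ generated by $\{T_A\colon A\in\mathcal A\}$ and countably many further sets. If $\mathcal A$ is analytic, then this algebra is Borel.

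\begin{cor}
If $\mathcal A$ is an analytic family of slaloms and $K_{\mathcal A}$ is ccc and non-separable, then $K_{\mathcal A}$ maps continuously onto $[0,1]^\con$.
\end{cor}

For the family of summable slaloms such a map was found by a direct argument in \cite[Theorem 5.7]{BI}.

\subsection{Convergent sequences}

\begin{thm}\label{efimov}
Let $K$ be a Borel presented compactum.
\begin{enumerate}
\item If $K$ is infinite, then it contains a copy of $\beta\omega$ or a non-trivial convergent sequence.
\item If $K$ has countable tightness, then all its points are Borel, all its separable closed subspaces are Rosenthal compacta, and $K$ is Fr\'echet.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $K$ does not contain $\beta\omega$, then it is small. By Theorem \ref{points} it contains a countably infinite set of Borel points. By Lemma \ref{baire1} the closure of this set is a Rosenthal compactum, hence sequentially compact.

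(2) Again $K$ is small. By Theorem \ref{points} and countable tightness, every countable subset of $K$ lies in the closure of a countable set of Borel points. Lemma \ref{baire1} now gives the first two assertions. If $p\in\overline A$, then $p\in\overline{A_0}$ for a countable $A_0\subseteq A$, and $\overline{A_0}$ is Fr\'echet. So a sequence from $A$ converges to $p$.
\end{proof}

\begin{remark}
A small Borel presented space need not be countably tight, so the chain condition is needed in Theorem \ref{suslin} even to get a Rosenthal compactum. Let the points $y\in2^\omega$ code, in a Borel way, all countable sets $S(y)\subseteq2^\omega$, and write $x\prec y$ if $x\in S(y)$. Let $X$ be the Borel set of those $y\notin S(y)$ for which $S(y)$ is closed downwards and strictly linearly ordered under $\prec$. The downwards closed chains of $(X,\prec)$ form a Borel presented subset of $\{0,1\}^X$. Its clopen algebra is a pseudo-tree algebra, so it embeds in an interval algebra \cite{KM} and the space is small. On the other hand, choosing $y_\alpha$ with $S(y_\alpha)=\{y_\beta\colon\beta<\alpha\}$ for $\alpha<\omega_1$, we see that the space contains $\omega_1+1$.
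\end{remark}

\subsection{Separable quotients}

Say that a Banach space $E$ is \emph{Borel presented} if its unit ball has a dense subset $\{e_x\colon x\in X\}$, indexed by a Polish space, such that $\bar x\mapsto\|\sum_iq_ie_{x_i}\|$ is Borel for every rational vector $\bar q$. Examples are the duals of separable spaces, $c_0(\con)$, $\ell_\infty/c_0$, the Calkin algebra, and all closed subspaces of $\ell_\infty$ which are analytic in $\R^\omega$.

We identify the dual ball $B_{E^*}$, in the weak$^*$ topology, with a subset $K$ of $[-1,1]^X$. The set $K[\bar x]$ is convex, and its support function is $\bar q\mapsto\|\sum_iq_ie_{x_i}\|$. So it meets a compact convex set $Q$ if and only if $\min_{\bar t\in Q}\sum_iq_it_i\leq\|\sum_iq_ie_{x_i}\|$ for all rational $\bar q$. It follows that $B_{E^*}$ is Borel presented.

Below, a separable quotient is always meant to be infinite-dimensional. We use four known results.
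\begin{enumerate}
\item[(B1)] If $B_{E^*}$ is not small, then $E$ contains $\ell_1(\con)$ (Talagrand \cite{Ta}). In that case $E$ has the injective space $\ell_\infty$ as a quotient, and hence also $\ell_2$.
\item[(B2)] If $E_0$ is separable, then every normalized weak$^*$-null sequence in $E_0^*$ has a subsequence $(f_n)$ which is the sequence of coefficient functionals of a Schauder basis of $E_0/\bigcap_n\ker f_n$ (Johnson and Rosenthal \cite{JR}).
\item[(B3)] If $E^*$ contains an unconditional basic sequence, then $E$ has a separable quotient (Hagler and Johnson \cite{HJ}; see also \cite{ADK}).
\item[(B4)] A separable compact set $L$ of functions of the first Baire class on a Polish space $X$ can be written as $\{f_c\colon c\in C\}$, where $C$ is Polish and $(c,x)\mapsto f_c(x)$ is Borel (Dodos \cite[Proposition A]{Do}, based on Debs \cite{De}).
\end{enumerate}

\begin{thm}\label{banach}
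Let $E$ be an infinite-dimensional Borel presented Banach space. Then $E$ has a separable quotient. If $E$ is non-separable, then it also has a biorthogonal system of size $\con$.
\end{thm}

\begin{proof}
We begin with the second assertion. Let $Y$ be the Polish space of formal rational linear combinations of the $e_x$, and let $v_y\in E$ be the value of $y\in Y$. Apply Proposition \ref{alt} with $T=X$ to the relation $\|v_y-e_x\|<1/4$. Under (a) the set of all $e_x$ is a countable union of sets of diameter at most $1/2$, and then $E$ is separable by Riesz's lemma. So (b) holds. The theorems of Kuratowski--Ulam and Mycielski give a Cantor set $P$ such that each $e_{f(z)}$, $z\in P$, is at distance at least $1/4$ from the span of $\{e_{f(z')}\colon z'\in P\setminus\{z\}\}$. The Hahn--Banach theorem supplies the biorthogonal functionals.

For the first assertion we may assume by (B1) that $B_{E^*}$ is small. By Theorem \ref{points} the functionals which are Borel on $X$ separate the points of $E$. So there is a subspace $F\subseteq E^*$ of countably infinite dimension consisting of such functionals. Let $L$ be the weak$^*$ closure of $F\cap B_{E^*}$. It is convex and symmetric, and it is the closure of a countable set of Borel points. By Lemma \ref{baire1} we may assume that all members of $L$ are of the first Baire class on $X$.

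\smallskip
\emph{Case 1. There is a countable $S\subseteq X$ on which no nonzero member of $L$ vanishes identically.}

Then $S$ separates the points of $L$, so $L$ is metrizable. As $0$ is in the weak$^*$ closure of the unit sphere of $F$, there is a normalized weak$^*$-null sequence $(f_n)$ in $F$. Take a separable closed subspace $E_0\supseteq\{e_x\colon x\in S\}$ such that restriction to $E_0$ is isometric on $F$. Passing to a subsequence, we may assume that $(f_n|E_0)$ is as in (B2). Let $F_0$ be the norm closed span of the $f_n$ and let $\Phi\colon E\to F_0^*$ be the evaluation operator. The coefficient functionals of a basis span a norming subspace, so $\Phi$ induces an isomorphic embedding of $E_0/\bigcap_n\ker(f_n|E_0)$. Thus $\Phi[E_0]$ is closed, separable and infinite-dimensional.

Consider the seminorm $|e|=\sup_{g\in L}|g(e)|$ on $E$. A linear functional dominated by it belongs to $L$, by the bipolar theorem, so it is zero if it vanishes on $E_0$. Hence $E_0$ is dense in $E$ for this seminorm. Since $\|\Phi e\|\leq|e|$, we get $\Phi[E]=\Phi[E_0]$. This is the required quotient.

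\smallskip
\emph{Case 2. On every countable $S\subseteq X$ some nonzero member of $L$ vanishes identically.}

Write $L=\{f_c\colon c\in C\}$ as in (B4). Apply Proposition \ref{alt} to $Y=X$, the analytic set $T=\{c\colon f_c\neq0\}$, and the relation $f_c(e_x)\neq0$. Suppose that maps $h_n$ witness (a). Take a countable dense $Q\subseteq\baire$ and $c\in T$ such that $f_c$ vanishes on $\bigcup_nh_n[Q]$. Each function $z\mapsto f_c(e_{h_n(z)})$ is of the first Baire class, so its zero set is a dense $G_\delta$. This contradicts (a).

So (b) holds. It gives nonzero functionals $g_z$, $z\in\baire$, such that $(z,x)\mapsto g_z(e_x)$ is Borel and, for every $x$, we have $g_z(e_x)=0$ for comeager many $z$. Following an idea from \cite{ADK}, we deduce unconditionality. For rationals $a_1,\dots,a_k,a$ consider the inequality
\begin{equation}\label{unc}
\Big\|\sum_{i\leq k}a_ig_{z_i}\Big\|\leq\Big\|\sum_{i\leq k}a_ig_{z_i}+ag_z\Big\|.
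\end{equation}
Both sides are suprema over $x$ of Borel functions, so \eqref{unc} defines a set of tuples $(z_1,\dots,z_k,z)$ with the Baire property. For fixed $z_1,\dots,z_k$ the left side is a supremum over countably many $e_x$. Comeager many $g_z$ vanish at all of them, and then \eqref{unc} holds. By the theorems of Kuratowski--Ulam and Mycielski there is an infinite set $P$ such that \eqref{unc} holds for all distinct $z_1,\dots,z_k,z\in P$ and all rational, hence all real, coefficients. Any sequence of distinct points of $P$ gives an unconditional basic sequence in $E^*$, and we finish by (B3).
\end{proof}

\subsection{Beyond Borel presentations}

In $L$ there is a Suslin line with a projective presentation, so Corollary \ref{algebra} cannot be extended to projective algebras in $\mathsf{ZFC}$. Consistently, however, no algebra definable from reals and ordinals in the sense of $L(\R)$ is a counterexample to the ultimate form of Suslin's Hypothesis.

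\begin{thm}\label{levy}
Let $\kappa$ be weakly compact and let $G$ be generic for $\mathrm{Col}(\omega,{<}\kappa)$. The following holds in $\bV[G]$: every ccc Boolean algebra $\fB\in L(\R)$ without uncountable independent families has a countable $\pi$-base.
\end{thm}

\begin{proof}
Every member of $L(\R)$ is definable from ordinals and a real. Replacing $\bV$ by an intermediate extension of size less than $\kappa$, we may assume that the real used for $\fB$ is in $\bV$. Fix in $\bV$ a well-ordering $w$ of $\bV_\kappa$. Call a set \emph{definable} if it is definable in $\bV[G]$ from $w$ and ordinals. For infinite $\lambda<\kappa$ let $Z_\lambda$ be the dense $G_\delta$ subset of $\lambda^\omega$ consisting of the points which are $\lambda^{<\omega}$-generic over $\bV$. We use the standard properties of Solovay's model (see \cite[Chapter 26]{Je}):
\begin{itemize}
\item subsets of Polish spaces which are definable with an extra real parameter have the Baire property;
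\item every real belongs to $\bV[g]$ for some $\lambda<\kappa$ and $g\in Z_\lambda$, and definable subsets of $Z_\lambda$ are open in $Z_\lambda$;
\item definable relations on an ordinal belong to $\bV$.
\end{itemize}

Let $\mathcal H$ be the set of definable maps into $\fB^+=\fB\setminus\{0\}$ whose domain is a nonempty basic open subset of some $Z_\lambda$. Each element of $\fB$ is the value of a definable map at a point of some $Z_\lambda$. So, by the second property, every nonempty definable subset of $\fB^+$ contains the range of some $h\in\mathcal H$.

Let $\overline\fB$ be the regular open completion of $\fB$. For $h\in\mathcal H$ consider the ideal $\mathcal I_h=\{b\in\fB\colon\forall^*z\ b\cap h(z)=0\}$, and let $s_h\in\overline\fB$ be the complement of its supremum. Then $s_h\neq0$. Otherwise $\mathcal I_h$ would contain a maximal antichain of $\fB$, which is countable, and some $h(z)$ would be disjoint from all its members. Note also that if $a\in\fB$ and $h(z)\subseteq a$ for comeager many $z$, then $s_h\subseteq a$.

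\begin{claim}
Every $a\in\fB^+$ lies above some $s_h$.
\end{claim}

Otherwise the counterexamples form a nonempty definable set, which contains the range of some $f\in\mathcal H$. Suppose that $\{z\colon b\subseteq f(z)\}$ is non-meager for some $b\in\fB^+$. It is then comeager in a basic open set $Z$. The set of all $b\in\fB^+$ for which it is comeager in $Z$ is definable, so it contains the range of some $h\in\mathcal H$. By the Kuratowski--Ulam theorem there is $z\in Z$ with $h(z')\subseteq f(z)$ for comeager many $z'$. Then $s_h\subseteq f(z)$, contrary to the choice of $f$.

Thus every $b\in\fB^+$ meets $f(z)^c$ for comeager many $z$. This is case (b) in the proof of Theorem \ref{suslin}, with $O_z=f(z)$ and $B_z=f(z)^c$. That argument and Lemma \ref{centered} use Borelness only to get the Baire property, which is available here. They produce an uncountable independent family in $\fB$, and this contradiction proves the claim.

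By the claim, the algebra $\fD$ of all definable elements of $\overline\fB$ is dense in $\overline\fB$. Write $u\ll v$ if $u\subseteq b\subseteq v$ for some $b\in\fB$. For each $v\in\fD^+$ there is $u\in\fD^+$ with $u\ll v$. The structure $(\fD,\ll)$ has a definable well-ordering, so we may identify it with a structure in $\bV$. There it is $\kappa$-cc, as $\kappa=\omega_1^{\bV[G]}$. Suppose that $\fB$ has no countable $\pi$-base. Then $\fD$ has no $\pi$-base of size less than $\kappa$ in $\bV$.

We finish in $\bV$ with a standard pressing-down argument. As $\kappa$ is inaccessible, we can build a continuous increasing chain $(\fD_\alpha)_{\alpha<\kappa}$ of subalgebras of $\fD$ of size less than $\kappa$, and elements $u_\alpha\ll v_\alpha$ of $\fD_{\alpha+1}^+$, such that
\begin{enumerate}
\item no element of $\fD_\alpha^+$ lies below $v_\alpha$;
\item an antichain of $\fD_\alpha$ which is not maximal in $\fD$ is not maximal in $\fD_{\alpha+1}$.
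\end{enumerate}
The union of the chain is a $\kappa$-cc algebra of size $\kappa$. By $\Pi^1_1$-indescribability there are stationarily many inaccessible $\alpha$ for which $\fD_\alpha$ is $\alpha$-cc. For such $\alpha$ every maximal antichain of $\fD_\alpha$ lies in some $\fD_\beta$ with $\beta<\alpha$, so it is maximal in $\fD$ by (2). Hence the elements of $\fD_\alpha$ disjoint from $u_\alpha$ are not dense in $\fD_\alpha$. That is, there is $d_\alpha\in\fD_\alpha^+$ such that every element of $\fD_\alpha^+$ below $d_\alpha$ meets $u_\alpha$.

By Fodor's lemma, $d_\alpha$ has a constant value $d$ on a set $S$ of size $\kappa$. For $\alpha\in S$, every element of $\fD_\alpha^+$ below $d$ meets $u_\alpha$ and, by (1), also $v_\alpha^c$. Taking indices in increasing order, we see that the pairs $(u_\alpha,v_\alpha^c)_{\alpha\in S}$ are independent. In $\bV[G]$ choose $b_\alpha\in\fB$ with $u_\alpha\subseteq b_\alpha\subseteq v_\alpha$. Then $\{b_\alpha\colon\alpha\in S\}$ is an uncountable independent family in $\fB$, a contradiction.
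\end{proof}

\begin{remark}
An arbitrary inaccessible cardinal would not do. If $\bV=L$ and $\kappa$ is inaccessible but not weakly compact, then by Jensen's theorem there is a $\kappa$-Suslin tree. The L\'evy collapse is $\kappa$-Knaster, so this becomes a Suslin tree of $\bV[G]$, and it belongs to $L(\R)$.
\end{remark}

Silver's theorem on co-analytic equivalence relations suggests that one more step may be possible in $\mathsf{ZFC}$.

\begin{prob}
Do Theorems \ref{suslin} and \ref{points} remain true if the sets $\{\bar x\colon K(\bar x,U)\neq\emptyset\}$ are only assumed to be analytic?
\end{prob}

\begin{thebibliography}{ADK08}

\bibitem[ADK08]{ADK} S. A. Argyros, P. Dodos and V. Kanellopoulos, \emph{Unconditional families in Banach spaces}, Math. Ann. 341 (2008), 15--38.

\bibitem[BI17]{BI} P. Borodulin-Nadzieja and T. Inamdar, \emph{Measures and slaloms}, Fund. Math. 239 (2017), 149--176. Numbering follows the April 2016 version, arXiv:1604.03137.

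\bibitem[BP16]{BP} P. Borodulin-Nadzieja and G. Plebanek, \emph{Measures on Suslinean spaces}, Fund. Math. 235 (2016), 287--302.

\bibitem[BFT78]{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. 100 (1978), 845--886.

\bibitem[Deb87]{De} G. Debs, \emph{Effective properties in compact sets of Borel functions}, Mathematika 34 (1987), 64--68.

\bibitem[Dic26]{DC} \emph{Dichotomies for compatibility in Borel posets}, preprint, arXiv:2612.46543.

\bibitem[Dod06]{Do} P. Dodos, \emph{Codings of separable compact subsets of the first Baire class}, Ann. Pure Appl. Logic 142 (2006), 425--441; arXiv:0805.2026.

\bibitem[Fed76]{Fe} V. V. Fedorchuk, \emph{Fully closed mappings and the consistency of some theorems of general topology with the axioms of set theory}, Mat. Sb. 99 (1976), 3--33.

\bibitem[GT82]{GT} G. Godefroy and M. Talagrand, \emph{Espaces de Banach repr\'esentables}, Israel J. Math. 41 (1982), 321--330.

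\bibitem[HJ77]{HJ} J. Hagler and W. B. Johnson, \emph{On Banach spaces whose dual balls are not weak$^*$ sequentially compact}, Israel J. Math. 28 (1977), 325--330.

\bibitem[HMS88]{HMS} L. Harrington, D. Marker and S. Shelah, \emph{Borel orderings}, Trans. Amer. Math. Soc. 310 (1988), 293--302.

\bibitem[Hjo98]{Hj} G. Hjorth, \emph{An absoluteness principle for Borel sets}, J. Symbolic Logic 63 (1998), 663--693.

\bibitem[Jec03]{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[JR72]{JR} W. B. Johnson and H. P. Rosenthal, \emph{On $w^*$-basic sequences and their applications to the study of Banach spaces}, Studia Math. 43 (1972), 77--92.

\bibitem[Kec95]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KM92]{KM} S. Koppelberg and J. D. Monk, \emph{Pseudo-trees and Boolean algebras}, Order 8 (1992), 359--374.

\bibitem[Ope26]{OA} OpenAI, \emph{Relative independence of the separable quotient problem}, preprint, September 2026, github.com/openai/math.

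\bibitem[Ros77]{Ro} H. P. Rosenthal, \emph{Point-wise compact subsets of the first Baire class}, Amer. J. Math. 99 (1977), 362--378.

\bibitem[Ste84]{St} J. Stern, \emph{On Lusin's restricted continuum problem}, Ann. of Math. 120 (1984), 7--37.

\bibitem[Tal81]{Ta} M. Talagrand, \emph{Sur les espaces de Banach contenant $\ell_1(\tau)$}, Israel J. Math. 40 (1981), 324--330.

\bibitem[Tod99]{To99} S. Todor\v{c}evi\'{c}, \emph{Compact subsets of the first Baire class}, J. Amer. Math. Soc. 12 (1999), 1179--1212.

\bibitem[Tod00]{To00} S. Todor\v{c}evi\'{c}, \emph{Chain-condition methods in topology}, Topology Appl. 101 (2000), 45--82.

\end{thebibliography}

\end{document}
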